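# Spin structure of heavy-quark hybrids beyond tree level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum chromodynamics (QCD) allows mesons in which a heavy quark and antiquark are bound by an excited gluon field. In these hybrids the heavy-quark spin matters already at first order in the inverse mass $1/m$. It enters through two hyperfine potentials and two potentials that mix hybrids with ordinary quarkonium. Their short-distance form has been known from tree-level matching, which gives power series in the squared distance $r^2$. We compute the radiative corrections to the leading term of all four potentials through order $\alpha_s^3\ln\alpha_s$. They contain no new nonperturbative parameter, and they make the potentials nonanalytic at $r=0$. The ratio of the hyperfine potentials is $1+\alpha_s^2/4+\dots$, and that of the mixing potentials is $1+3\alpha_s^2/16+\dots$. After resummation, the mixing potentials receive a correction already at order $\alpha_s$. The corrections to the leading hyperfine term are instead suppressed by two powers of the number of colors, to all orders.

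---

*Introduction*.—Hadrons with excited glue would be direct evidence that gluons can shape the quantum numbers of a bound state. The best controlled candidates contain a charm or bottom pair. Lattice QCD finds such hybrids in spin multiplets that include exotic $J^{PC}$ values [1]. To recognize them among the observed quarkoniumlike states, one needs both the splittings inside the multiplets and the mixing with ordinary quarkonium.

Since the heavy quarks are slow, the problem admits a Born–Oppenheimer treatment [2], which has been developed into an effective field theory [3,4]. Brambilla, Lai, Segovia, Tarrús Castellà and Vairo obtained its spin-dependent potential through order $1/m^2$ at short distances [5]; the matching is detailed in Ref. [6]. The dominant terms are of order $1/m$. In those works they have no perturbative part and are series in $r^2$ with nonperturbative coefficients. The mixing potentials were introduced, with the same short-distance structure, in Ref. [4].

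Later work has concentrated on larger distances. The $1/m$ potentials have been expressed through Wilson loops [7], interpolated to their string limit [8], and computed on the lattice [9,10]. The short-distance input has remained the tree-level one, and Ref. [8] uses its analyticity in $r$ explicitly.

In this paper we compute the radiative corrections to this input. To our knowledge they have not been obtained before. The closest earlier results are the vanishing of the order-$\alpha_s$ correction to the chromoelectric dipole coupling [11] and a correction of order $1/m^2$ to the chromomagnetic coupling of a heavy diquark [12]. Our $\ln\alpha_s$ terms arise by the mechanism known from the static energy [13]. We use background fields, the Coulomb-gauge Hamiltonian and the expansion by regions [14], and we take the anomalous dimensions of single-source operators from Refs. [15–18].

*Formalism*.—We consider $SU(N)$ with $n_f$ massless flavors. A static quark and antiquark sit at $\mathbf x_1$ and $\mathbf x_2$, with $\mathbf r=\mathbf x_1-\mathbf x_2=r\mathbf n$. Their color generators are $T_1^a$ and $T_2^a$, and $Q=T_1+T_2$. The octet lies above the singlet by $\Delta=N\alpha_s/(2r)$. We absorb $g$ into the gluon field and write $(u\wedge v)^a=f^{abc}u^bv^c$, so that $D_iv=\partial_iv+A_i\wedge v$. The labels $\parallel$ and $\perp$ denote the parts of a vector along and orthogonal to $\mathbf n$.

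At order $1/m$ the spins enter through

$$
H_{\rm spin}=-\frac{c_F}{m}\sum_{p=1,2}\mathbf S_p\cdot\mathbf O_p,\qquad \mathbf O_p=\mathbf B^a(\mathbf x_p)\,T_p^a, \tag{1}
$$

where $c_F$ is the chromomagnetic matching coefficient. By $CP$ it is enough to study $\mathbf O\equiv\mathbf O_1$.

Let $|\lambda\rangle$ be the static states $\Sigma_u^-$ ($\lambda=0$) and $\Pi_u$ ($\lambda=\pm1$). At $r=0$ they become the $1^{+-}$ gluelump, with spin matrices $\mathbf K$ and polarization vectors $\mathbf P_\lambda$. The four potentials are defined by

$$
\begin{aligned}
-c_F\langle\lambda|\mathbf O|\lambda'\rangle&=\big(V_\parallel\mathbf K_\parallel+V_\perp\mathbf K_\perp\big)_{\lambda\lambda'},\\
c_F\langle\Sigma_g^+|\mathbf O|\lambda\rangle&=W_\parallel\mathbf P_{\lambda\parallel}+W_\perp\mathbf P_{\lambda\perp}.
\end{aligned}\tag{2}
$$

The hyperfine interaction is $(V_\parallel\mathbf K_\parallel+V_\perp\mathbf K_\perp)\cdot(\mathbf S_1+\mathbf S_2)/m$. In the notation of Ref. [5], $V_\parallel=V_{\rm SK}$ and $V_\perp=V_{\rm SK}+r^2V_{{\rm SK}b}$. Up to phase conventions, $V_\parallel,V_\perp,W_\parallel,W_\perp$ are $V^{sa}_{11},V^{sb}_{10},2mV^{\rm mix}_{\Sigma},2mV^{\rm mix}_{\Pi}$ of Refs. [9,10].

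For $r\Lambda_{\rm QCD}\ll1$ we expand $\mathbf O$ in operators at the center of the pair:

$$
\mathbf O=\sum_{\sigma=\parallel,\perp}\Big[\tfrac12\,C^o_\sigma\,\mathbf B^a_\sigma Q^a+C^s_\sigma\,\mathbf B^a_\sigma\,(T_1^a)_{so}\Big]+\dots\tag{3}
$$

Here $(T_1^a)_{so}$ is the part of $T_1^a$ that connects singlet and octet. The other operators of dimension two are an octet coupling with $d^{abc}$ and couplings to $\mathbf n\times\mathbf E$. They drop out of Eq. (2) at leading power, by charge conjugation and parity respectively. The matching of Refs. [4–6] corresponds to $C^o=C^s=1$.

The coefficients receive contributions from the soft scale $1/r$ and the ultrasoft scale $\Delta$. We derive them in Appendices A and B. In the $\overline{\rm MS}$ scheme they read

$$
\begin{aligned}
C^o_\parallel&=1+\frac{\alpha_s^2}{12},\\
C^o_\perp&=1-\frac{\alpha_s^2}{6}+\frac{N}{8\pi}\,\alpha_s^3L,\\
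C^s_\parallel&=1-N^2\alpha_s^2\Big(\frac{\ell}{12}+\frac1{144}\Big)-\frac{N(N^2+4)}{48\pi}\,\alpha_s^3L,\\
C^s_\perp&=1-N^2\alpha_s^2\Big(\frac{\ell}{12}-\frac1{72}\Big)-\frac{N(5N^2+8)}{96\pi}\,\alpha_s^3L.
\end{aligned}\tag{4}
$$

We have set $\ell=\ln(\mu/\nu)$, $\nu=e^{-\gamma_E}/r$ and $L=\ln[1/(r\Delta)]=\ln[2/(N\alpha_s)]$. At $\mu=\nu$ the omitted terms are $O(\alpha_s^3)$.

The $\alpha_s^2$ terms require only $r\Lambda_{\rm QCD}\ll1$. The stated form of $L$ assumes $\Delta\gg\Lambda_{\rm QCD}$, which holds as $r\to0$. Otherwise $\Lambda_{\rm QCD}$ replaces $\Delta$ in the logarithm.

*Results*.—Three operators appear in Eq. (3): the chromomagnetic field on a fundamental Wilson line ($F$), on an adjoint line ($A$), and at the end of an adjoint line ($B$). We define their anomalous dimensions by $dO_X/d\ln\mu=-\gamma_XO_X$. Then

$$
\frac{d\ln C^o}{d\ln\mu}=\gamma_A-\gamma_F,\qquad \frac{d\ln C^s}{d\ln\mu}=\gamma_B-\gamma_F. \tag{5}
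$$

This provides a test of Eq. (4), which requires $\gamma_B-\gamma_F=-N^2\alpha_s^2/12+O(\alpha_s^3)$. For $N=3$ and $a=\alpha_s/(4\pi)$, the published two-loop results [15,17] are, in our convention,

$$
\gamma_F=6a+\Big(68-\frac{26}{3}n_f\Big)a^2,\qquad
\gamma_B=6a+\Big(68-12\pi^2-\frac{26}{3}n_f\Big)a^2 .
$$

Their difference is $-3\alpha_s^2/4$, as required.

For $\gamma_A$ we use non-Abelian exponentiation [19], which excludes terms proportional to the quadratic Casimir $C_R$ of the line. Through three loops the representation $R$, of dimension $N_R$, then enters only through the quartic invariants in the result of Ref. [16]:

$$
\gamma_R\supset\frac{\alpha_s^3}{\pi}\,\frac{1}{C_RN_R}\Big(\frac12\,d_R^{abcd}d_A^{abcd}-\frac23\,n_f\,d_R^{abcd}d_F^{abcd}\Big).
$$

This agrees with the absence of $\ell$ from $C^o$ at order $\alpha_s^2$. In units of $N^2-1$, the invariants $d_Fd_F$, $d_Fd_A$ and $d_Ad_A$ equal $(N^4-6N^2+18)/(96N^2)$, $N(N^2+6)/48$ and $N^2(N^2+36)/24$. Hence

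$$
\gamma_A-\gamma_F=\frac{h\,\alpha_s^3}{\pi}+O(\alpha_s^4),\qquad h=\frac{5N}{8}-\frac{2N^2-3}{12N^2}\,n_f. \tag{6}
$$

Both differences in Eq. (5) are integrable as $\mu\to\infty$. The potentials therefore have finite limits $V_0$ and $W_0$ at $r=0$; $V_0$ takes the place of the constant $V^{{\rm np}(0)}_{\rm SK}$ of Ref. [5]. Solving Eq. (5) gives

$$
\frac{V_\sigma(r)}{V_0}=C^o_\sigma\big|_{\mu=\nu}R_A,\qquad
\frac{W_\sigma(r)}{W_0}=C^s_\sigma\big|_{\mu=\nu}R_B,\qquad
R_X=\exp\int_\nu^\infty\frac{d\mu}{\mu}(\gamma_X-\gamma_F).
$$

We use $d\alpha_s/d\ln\mu=-\beta_0\alpha_s^2/(2\pi)-\beta_1\alpha_s^3/(8\pi^2)$, with $\beta_0=11N/3-2n_f/3$. The integration lowers each power of $\alpha_s$ by one, so the three-loop term (6) competes with the two-loop constants. With $\alpha_s=\alpha_s(\nu)$, our main result is

$$
\boxed{\begin{aligned}
V_\parallel&=V_0\Big[1+\Big(\frac{h}{\beta_0}+\frac1{12}\Big)\alpha_s^2\Big],\\
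V_\perp&=V_0\Big[1+\Big(\frac{h}{\beta_0}-\frac16\Big)\alpha_s^2+\frac{N}{8\pi}\alpha_s^3L\Big],\\
W_\parallel&=W_0R_B\Big[1-\frac{N^2}{144}\alpha_s^2-\frac{N(N^2+4)}{48\pi}\alpha_s^3L\Big],\\
W_\perp&=W_0R_B\Big[1+\frac{N^2}{72}\alpha_s^2-\frac{N(5N^2+8)}{96\pi}\alpha_s^3L\Big],
\end{aligned}}\tag{7}
$$

where

$$
\ln R_B=-\frac{\pi N^2}{6\beta_0}\,\alpha_s+\Big(\frac{\pi\gamma_3}{\beta_0}+\frac{N^2\beta_1}{48\beta_0^2}\Big)\alpha_s^2 . \tag{8}
$$

Here $\gamma_3$ is the coefficient of $\alpha_s^3$ in $\gamma_B-\gamma_F$, which is fixed by the three-loop results of Refs. [16,18]. The relative corrections to Eq. (7) are of order $\alpha_s^3$, $\alpha_sr\Lambda_{\rm QCD}$ and $r^2\Lambda_{\rm QCD}^2$.

Two ratios are free of nonperturbative constants, of $c_F$ and of all quoted anomalous dimensions:

$$
\frac{V_\parallel}{V_\perp}=1+\frac{\alpha_s^2}{4}-\frac{N}{8\pi}\alpha_s^3L,\qquad
\frac{W_\perp}{W_\parallel}=1+\frac{N^2\alpha_s^2}{48}-\frac{N^3}{32\pi}\alpha_s^3L. \tag{9}
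$$

They can be compared with lattice data without renormalizing the field insertion. The first one means that $V_{{\rm SK}b}$, a constant at tree level, behaves as $-\alpha_s^2V_0/(4r^2)$ at short distances.

The corrections to $C^o$ in Eq. (4) are smaller by $1/N^2$ than those to $C^s$. This suppression persists at every order in $N\alpha_s$, at fixed $n_f$. Between octet states $b$ and $c$, the color factor of a diagram is ${\rm tr}[T^b(\text{line }1)T^c(\text{line }2)]$, with one further generator supplied by the external field. A planar diagram that connects the two lines places $T^b$ and $T^c$ on different index loops. The external generator can join only one of them, and the other gives ${\rm tr}\,T=0$. Every diagram that depends on $r$ connects the lines, so

$$
C^o_\sigma=1+O(1/N^2)\quad\text{to all orders}. \tag{10}
$$

For the pure $SU(3)$ theory of Refs. [9,10], the leading terms of Eq. (7) are

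$$
\frac{V_\parallel}{V_0}\simeq1+\frac{67}{264}\alpha_s^2,\qquad
\frac{V_\perp}{V_0}\simeq1+\frac{\alpha_s^2}{264},\qquad
\frac{W_{\parallel,\perp}}{W_0}\simeq1-\frac{3\pi}{22}\alpha_s .
$$

At $\alpha_s=0.3$ they shift $V_\parallel$ by $2\%$ and the mixing potentials by $-13\%$. Since $\alpha_s$ vanishes only logarithmically with $r$, a polynomial extrapolation in $r^2$ does not remove these shifts.

*Conclusions*.—We have carried the leading short-distance term of the four $1/m$ hybrid potentials from tree level to order $\alpha_s^3\ln\alpha_s$. The new terms dominate the $r$ dependence as $r\to0$. They are small for the hyperfine interaction, for the reason given above Eq. (10). They are sizable for the mixing with quarkonium, and should be included when future short-distance lattice data are related to gluelump matrix elements.

We have not determined $V_0$ and $W_0$, nor changed the $1/m^2$ potentials of Ref. [5]. At the typical size of a charmonium hybrid the power corrections are expected to exceed the terms computed here, and lattice input remains necessary.

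## Appendix A: Soft contribution

We work in $d=3-2\epsilon$ space dimensions, to first order in a static, covariantly constant background $F_{ij}=\epsilon_{ijk}B_k$. The quantum field $a_i$ obeys $D_ia_i=0$. The sources then appear only in the Coulomb term

$$
H_C=\frac{g^2}{2}\,\rho\,(D\cdot\mathcal D)^{-1}(-D^2)(D\cdot\mathcal D)^{-1}\rho,\qquad \mathcal D_i=D_i+a_i\wedge,
$$

where $\rho$ is the charge density of the sources and the light fields.

**Contributing diagrams.** Diagrams that do not involve line 2 are scaleless. Through relative order $g^4$, the others fall into four classes.

1. The tree-level insertion is accompanied by Coulomb exchanges. Bare exchanges are instantaneous. So is a loop-corrected exchange, once its only vertex on line 2 is integrated over time. These diagrams iterate the static potential and cancel in the matching.
2. A Coulomb exchange enters the energy denominator of a one-loop correction to the insertion. After expanding in the potential, the loop is scaleless.
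3. Line 1 carries only the insertion, and line 2 a single vertex. This is a magnetic response linear in a static charge. It is odd under $t\to-t$, $A_0\to-A_0$, and vanishes.
4. One gluon runs from the insertion to the term of $H_C$ that is linear in $a$ and quadratic in the sources.

Only the last class contributes. In particular, there is no correction of order $\alpha_s$.

Let $G$ and $\bar G$ be the kernels of $(-\nabla^2)^{-1}$ and $(-\nabla^2)^{-2}$. They obey $\partial_i\bar G=-x_iG/2$, and at $d=3$ they equal $1/(4\pi|\mathbf x|)$ and $-|\mathbf x|/(8\pi)$. The relevant term of $H_C$ is $-g^{-2}\int a_i^aj_i^a$, with

$$
j_i=\phi\wedge D_i\phi,\qquad \phi=g^2(-D^2)^{-1}\sum_pT_p\,\delta(\mathbf x-\mathbf x_p).
$$

First-order perturbation theory in the initial and final states gives $\delta\mathbf O=\frac12\{T_1^a,\delta\mathbf B^a(\mathbf x_1)\}$, where $\delta\mathbf B$ is the field produced by the transverse part of $j$. All products of generators are therefore symmetrized, and we may treat them as commuting until the end.

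**The induced field.** Define $(Ma)_i=-D^2a_i-2F_{ij}\wedge a_j$. This is the linearized Yang–Mills operator on transverse fields, and it satisfies $MD\chi=D(-D^2\chi)$. The transverse solution is

$$
a=\tilde a-D\chi,\qquad \tilde a=M^{-1}j,\qquad \chi=-(-D^2)^{-2}D\cdot j,
$$

so that

$$
\delta F_{kl}=D_k\tilde a_l-D_l\tilde a_k-F_{kl}\wedge\chi. \tag{A1}
$$

Put $\mathbf x_1=0$ and $A_i=-F_{ij}x_j/2$. To first order in $F$, the kernel of $(-D^2)^{-1}$ is $\Phi G$, and

$$
\Phi(\mathbf x,\mathbf y)=1+\tfrac12x_iy_jF_{ij}\wedge,\qquad
(M^{-1})_{ij}=\delta_{ij}\Phi G+2\bar G\,F_{ij}\wedge .
$$

Write $G_p=G(\mathbf y-\mathbf x_p)$ and

$$
Y_{ij}=T_2\wedge(F_{ij}\wedge T_1),\qquad Z_{ij}=T_2\wedge(F_{ij}\wedge T_2).
$$

Terms of $\delta F$ of the form $T_1\wedge(\cdots)$ vanish when contracted with $T_1$, and we drop them. By the Jacobi identity, $F_{ij}\wedge(T_1\wedge T_2)$ may then be replaced by $-Y_{ij}$. The current at zeroth and first order in $F$ is

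$$
\begin{aligned}
j_i^{(0)}&=g^4\,T_1\wedge T_2\,(G_1\partial_iG_2-G_2\partial_iG_1),\\
j_i^{(1)}&=-\tfrac12g^4\big[y_jG_1G_2\,Y_{ij}+(y-x_2)_jG_2^2\,Z_{ij}\big].
\end{aligned}
$$

At the position of the quark,

$$
\partial_k\tilde a_l=\int d^dy\,\Big[-\partial_kG_1\,j_l^{(1)}+\tfrac12y_jG_1\,F_{kj}\wedge j_l^{(0)}+y_kG_1\,F_{lj}\wedge j_j^{(0)}\Big]. \tag{A2}
$$

Moreover $\partial_ij_i^{(0)}=g^4\,T_1\wedge T_2\,G(r)[\delta(\mathbf y)-\delta(\mathbf y-\mathbf x_2)]$, which gives $\chi(0)=g^4G(r)\bar G(r)\,T_1\wedge T_2$.

**Integrals.** We use $G\propto|\mathbf y|^{2-d}$ and $\nabla^2|\mathbf y|^p=p(p+d-2)|\mathbf y|^{p-2}$. With $w=r^2G(r)^2$,

$$
\begin{aligned}
I_0&=\int G_1^2G_2=-\frac{w}{4\epsilon(1+2\epsilon)},\\
J_{jk}&=\int y_jG_1^2\,\partial_kG_2=\frac{w}{3+2\epsilon}\Big(\frac{\delta_{jk}}{4\epsilon}+n_jn_k\Big),\\
I_{jk}&=\int y_jG_1G_2\,\partial_kG_1=-\tfrac12(J_{jk}+\delta_{jk}I_0).
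\end{aligned}
$$

The last line is an integration by parts. The integral multiplying $Z$ also equals $J_{jk}$, by $\mathbf y\to\mathbf x_2-\mathbf y$.

For a symmetric tensor $U$ let $(Y\circ U)_{kl}=Y_{kj}U_{jl}-Y_{lj}U_{jk}$. Then $Y\circ\delta=2Y$, and $Y\circ nn$ corresponds to the vector $\mathbf Y_\perp$. After antisymmetrization, the three terms of Eq. (A2) give $g^4$ times

$$
-\tfrac12(Y\circ I+Z\circ J),\qquad -\tfrac12Y\circ(J-I),\qquad Y\circ(J-I).
$$

Equation (A1) becomes

$$
\delta F=g^4\big[Y\circ J+I_0Y-\tfrac12Z\circ J+G(r)\bar G(r)\,Y\big]. \tag{A3}
$$

In the $\overline{\rm MS}$ scheme $g^4w=\alpha_s^2(1+4\epsilon\ell+\dots)$, while $g^4G\bar G\to-\alpha_s^2/2$. Let $\mathcal Y$ and $\mathcal Z$ be the symmetrized products $T_1^a\mathbf Y^a$ and $T_1^a\mathbf Z^a$. Then

$$
\delta\mathbf O=\alpha_s^2\Big[-\Big(\frac1{12\epsilon}+\frac\ell3\Big)(\mathcal Y+\mathcal Z)-\frac{\mathcal Y-3\mathcal Y_\perp}{9}+\frac{\mathcal Z-3\mathcal Z_\perp}{18}\Big]. \tag{A4}
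$$

**Color factors.** We use $\frac12\{T^a,T^b\}=\delta^{ab}/(2N)\pm d^{abc}T^c/2$, with the lower sign for the antiquark, and $f^{abc}f^{cde}d^{aeh}=-Nd^{bdh}/2$. This gives

$$
\mathcal Y=-\tfrac12\mathbf B^aT_2^a-\tfrac N4d^{abc}\mathbf B^aT_1^bT_2^c,\qquad
\mathcal Z=\mathcal Y+\tfrac12\mathbf B^aQ^a .
$$

The sum can also be written as $\mathcal Y+\mathcal Z=\frac12\{\Theta^a,(\mathbf B\wedge Q)^a\}$, where

$$
\Theta^a=(T_1\wedge T_2)^a=-i\,[T_1^bT_2^b,\,T_1^a].
$$

The operator $\Theta$ only connects singlet and octet, so the sum vanishes between octets. On the singlet we may set $T_2\to-T_1$ and use $d^{abc}T^bT^c=(N^2-4)T^a/(2N)$. Thus

$$
\begin{aligned}
\text{octet–octet:}&\quad \mathcal Z=-\mathcal Y=\tfrac14\mathbf B^aQ^a,\\
\text{singlet–octet:}&\quad \mathcal Z=\mathcal Y=\tfrac{N^2}{8}\mathbf B^a(T_1^a)_{so}.
\end{aligned}
$$

Inserting these in Eq. (A4) and subtracting the pole yields the $\alpha_s^2$ terms of Eq. (4).

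**Gauge check.** In background Feynman gauge the $\chi$ term is absent. Instead, two crossed $A_0$ exchanges can straddle the insertion. After subtracting the iteration of the potential, their color factor is $\mathcal Y$. Their weight is $\frac14g^4\int dt\,dt'\,(t-t')^2D_E(t)D_E(t')$, with $D_E$ the Euclidean propagator at spatial distance $r$. Since $\int D_E=G$ and $\int t^2D_E=2\bar G$, this equals $g^4G\bar G$. It reproduces the last term of Eq. (A3) for any $d$.

## Appendix B: Ultrasoft logarithms

**Vertices.** Because $r\Delta\sim\alpha_s$, we need the order-$\alpha_s$ coupling of $\mathbf O$ to $\mathbf E$ together with the first multipole term. Take a constant chromoelectric background, with $D_tv=\partial_tv-A_0\wedge v$. Linearizing $\mathbf D\times\mathbf B=D_t\mathbf E$ in the gauge $D_t\phi+\mathbf D\cdot\mathbf a=0$, with $\phi=\delta A_0$, gives

$$
(D_t^2-\mathbf D^2)\,\mathbf a=2\,\mathbf E\wedge\phi .
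$$

The antiquark therefore induces $\mathbf a=2g^2\bar G(\mathbf x-\mathbf x_2)\,\mathbf E\wedge T_2$. Its curl at $\mathbf x_1$ is $-\alpha_s\,\mathbf n\times(\mathbf E\wedge T_2)$. Below the soft scale we thus have

$$
\begin{aligned}
\mathbf O&=\big[\mathbf B+\tfrac12(\mathbf r\cdot\mathbf D)\mathbf B\big]^aT_1^a+\alpha_s\,(\mathbf n\times\mathbf E^a)\,\Theta^a+\dots,\\
H_{\rm dip}&=-\mathcal E^aX^a,\qquad \mathcal E=\mathbf r\cdot\mathbf E,\qquad X=\tfrac12(T_1-T_2).
\end{aligned}\tag{B1}
$$

The second line is the usual dipole interaction. With $|s\rangle$ the singlet and $\eta=1/\sqrt{2N}$,

$$
X^a|s\rangle=T_1^a|s\rangle=\eta|a\rangle,\qquad \Theta^a|s\rangle=-\tfrac{iN}{2}\eta|a\rangle .
$$

A loop has a scale only if a spin-independent vertex converts singlet into octet or back. Such vertices are odd in $\mathbf r$, while parity requires Eq. (3) to be even. The first contribution is therefore of order $\alpha_s(r\Delta)^2$, and Eq. (B1) contains all the vertices it needs.

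**One-gluon spectral densities.** Let $\langle AB\rangle$ denote $\sum_k\langle0|A|k\rangle\langle k|B|0\rangle\delta(\omega-\omega_k)$ at coincident points, in units of $g^2/\pi^2$. It is a matrix in color. For $A=a_i$ and $B=a_j$, the sum is $g^2$ times the transverse part of $\delta(\omega^2-M)$.

The kernel of $\delta(\omega^2-M)$ is $\delta_{ij}\Phi\varrho+2(\partial\varrho/\partial\omega^2)F_{ij}\wedge$, where $\varrho=\sin(\omega z)/(4\pi^2z)$ and $z=|\mathbf x-\mathbf y|$. At $\mathbf x=\mathbf y=0$ the transverse projection adds $-\partial_i^x\partial_j^y(\Phi\varrho)/\omega^2$. Hence

$$
\langle a_ia_j\rangle=\frac\omega6\delta_{ij}+\frac1{8\omega}F_{ij}\wedge . \tag{B2}
$$

The fluctuation $\delta(D_lB_i)=\epsilon_{imn}D_lD_ma_n+a_l\wedge B_i$ vanishes for longitudinal $a$, so it needs no projection. At first order in $F$,

$$
\begin{aligned}
\langle\delta(D_lB_i)\,a_j\rangle&=\omega\big(\tfrac18\epsilon_{imj}F_{lm}-\tfrac14\epsilon_{iln}F_{nj}-\tfrac14\delta_{lj}B_i\big)\wedge\\
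&=\frac\omega8\big(\delta_{il}B_j-\delta_{jl}B_i-2\delta_{ij}B_l\big)\wedge .
\end{aligned}\tag{B3}
$$

The zeroth-order term is proportional to $\epsilon_{lij}$ and drops out below. Equations (B2) and (B3) satisfy the Bianchi identity and Ampère's law. Equation (B2) also gives $a_i\wedge a_j\to-(N\alpha_s/2\pi)F_{ij}\int d\omega/\omega$, which is the one-loop $\gamma_F$.

Now use $\langle0|\mathbf E|k\rangle=i\omega\langle0|\mathbf a|k\rangle$, and note that $i\mathbf B\wedge$ is the octet matrix $\mathbf b\equiv\mathbf B^aQ^a$. We obtain

$$
\begin{aligned}
\langle\mathcal E\mathcal E\rangle&=\frac{r^2\omega^3}{6},\qquad
\langle(\mathbf r\times\mathbf E)\,\mathcal E\rangle=\frac{ir^2\omega}{8}\,\mathbf b_\perp,\\
\langle(\mathbf r\cdot\mathbf D)\mathbf B\;\mathcal E\rangle&=\frac{r^2\omega^2}{8}\,(2\mathbf b_\parallel+\mathbf b_\perp).
\end{aligned}\tag{B4}
$$

The logarithm comes from $\Delta\ll\omega\ll1/r$. It is $L$ times the coefficient of $1/\omega$ in each integrand, and the pole at $\omega=\Delta$ does not affect it. We define $u=g^2r^2\Delta^2L/\pi^2=N^2\alpha_s^3L/\pi$ and list pairs in the order $(\parallel,\perp)$.

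**Octet to octet.** The normalization of the state gives

$$
-\frac{g^2\eta^2}{\pi^2}\int d\omega\,\frac{\langle\mathcal E\mathcal E\rangle}{(\omega-\Delta)^2}\to-\frac{\eta^2u}{2}.
$$

Inserting the external field between the two dipole vertices gives either a scaleless integral or the $d^{abc}$ operator. A gluon exchanged between $\mathbf O$ and a dipole vertex gives

$$
\frac{g^2\eta^2}{\pi^2}\int\frac{d\omega}{\omega-\Delta}\Big\langle\big[\tfrac12(\mathbf r\cdot\mathbf D)\mathbf B-i\Delta\,\mathbf r\times\mathbf E\big]\mathcal E\Big\rangle+{\rm h.c.}
\to\eta^2u\Big(\frac{\mathbf b_\parallel}{4}+\frac{3\mathbf b_\perp}{8}\Big).
$$

Relative to the tree-level operator $\mathbf b/2$, the sum is

$$
\delta C^o=\frac{u}{2N}\Big[-\frac12+\Big(\frac12,\frac34\Big)\Big]=\Big(0,\ \frac{u}{8N}\Big). \tag{B5}
$$

**Singlet to octet.** There are three contributions.

- The normalizations of the two states give $-\frac14\eta^2[(N^2-1)+1]\,u=-Nu/8$.
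- With the external field between the dipole vertices, the denominators are $(\omega+\Delta)\omega$ or $(\omega+\Delta)(\omega-\Delta)$. Both give $u/6$. The color sum is $X^aT_1^eX^a|s\rangle=\frac{N^2-2}{4N}T_1^e|s\rangle$.
- A gluon emitted by the singlet can be absorbed by $\frac12(\mathbf r\cdot\mathbf D)\mathbf B^eT_1^e$, with denominator $\omega+\Delta$. Since $\langle c|T_1^e|a\rangle\,\mathbf b_{ea}=\frac N2\mathbf B^c$, Eq. (B4) gives $(N/16,\,N/32)\,u$.

The remaining orderings are scaleless or vanish by color. Altogether,

$$
\delta C^s=u\Big[-\frac N8+\frac{N^2-2}{24N}+\Big(\frac N{16},\frac N{32}\Big)\Big]
=-u\Big(\frac{N^2+4}{48N},\ \frac{5N^2+8}{96N}\Big). \tag{B6}
$$

Equations (B5) and (B6) are the $\alpha_s^3L$ terms of Eq. (4).
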